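\documentclass[prb,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Sharp lower bounds on the fluctuations of power in randomly driven
dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work establishes lower bounds on the characteristic energy $E_c$ that
Auma\^\i tre and Naert built from the mean and the variance of the smoothed
injected power. They showed that $E_c$ also describes the dissipated power and
computed it for a linear damping. They left open its relation to other quantities
for a nonlinear friction, and its size in turbulence, where two estimates differ by
a factor $Re^{11/4}$. We consider a force made of independent segments and compare
it with a rescaled copy of itself. For any system whose friction is homogeneous of
degree $p$, we prove that $E_c\geq(p+1)^2w/(2j)$. Here $w$ is the mean energy
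injected per segment, and $j$ is a Fisher information that depends only on the
protocol and on $p$. The bound covers dry, viscous and quadratic friction with any
number of degrees of freedom, and its constant is optimal for every $p$. Then we
turn to the three-dimensional Navier--Stokes equations. For Leray solutions, we
prove that the logarithmic average of $(2jE_c/w)^{1/2}$ over the Reynolds number is
asymptotically at least $2$, and that this number is optimal. No regularity,
closure or dissipation anomaly is assumed. With the usual anomaly, $2$ is replaced
by $3$. Hence $E_c/w$ cannot tend to zero at large Reynolds number, and the
estimate based on independent dissipative structures is excluded. The conclusion
extends, up to a logarithmic factor, to a Gaussian force with an arbitrarily weak
noise floor.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The power consumed by a driven system can be looked at from two sides. It is
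injected through a few degrees of freedom controlled by the operator, and it is
dissipated by internal degrees of freedom that may be extremely numerous. In a
stationary state, the injected power $I$ and the dissipated power $D$ have the same
mean and the same spectrum at zero frequency \cite{Farago2,AFFM}. Auma\^\i tre and
Naert \cite{AN} (see also Ref.~\onlinecite{ANA}) used this property to introduce
the characteristic energy
\begin{equation}
E_c=\lim_{\tau\to\infty}\frac{\tau\,\sigma(I_\tau)^2}{2\langle I\rangle}
=\lim_{\tau\to\infty}\frac{\tau\,\sigma(D_\tau)^2}{2\langle D\rangle},
\label{AN}
\end{equation}
where the index $\tau$ denotes an average over a time $\tau$ and $\sigma^2$ is the
variance. They called this equality the moments convergence formula. They related
$E_c$ to the kinetic energy for a linear Langevin equation, and found numerically
that this link is lost for blocks sliding with a nonlinear friction. For
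white-noise forces, the statistics of the injected power had been studied for a
single particle \cite{Farago1,Farago2} and for a granular gas \cite{Visco}. We know
of no general result on the value of $E_c$ when the friction is nonlinear and the
force is correlated in time.

The question is most acute in turbulence. Ref.~\onlinecite{AN} points out that
large-scale arguments applied to $I$ give $E_c\propto U^2$, with $U$ the typical
velocity. Treating $D$ as a sum of independent contributions at the Kolmogorov
scale gives instead $E_c\propto U^2Re^{-11/4}$. Equation (\ref{AN}) shows that one
estimate is wrong, without telling which. The second is exposed to Landau's remark
on the large-scale fluctuations of dissipation \cite{Frisch}, which has
experimental support \cite{Mouri}. Auma\^\i tre and Fauve \cite{AF} later combined
the zero-frequency constraint with scaling arguments to relate intermittency
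exponents. On the rigorous side, there are bounds on the mean dissipation
\cite{DF}, and upper estimates of its variance for a white-noise force \cite{CP}.
An inequality between information flow and fluctuations has also been obtained in a
shell model \cite{TA}. None of these gives a lower bound on $E_c$ for the
Navier--Stokes equations.

Lower bounds on fluctuations are the subject of the uncertainty relations of
stochastic thermodynamics. The thermodynamic one \cite{BS,GHPE} involves the
entropy given to a thermostat, and would only compare $E_c$ with $k_BT$. The
kinetic one \cite{Garrahan,DTB} follows from a rescaling of time and involves the
rate of the jumps of a Markov process. It has been extended to stopping times
\cite{HS} and to jump processes with memory \cite{Liu,Macieszczak,ZL}. Such
relations can be derived from the Cram\'er--Rao inequality, or
fluctuation-response inequality \cite{HV,DS}, which bounds a variance by a response
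coefficient. We borrow this inequality and the idea of a rescaling. The difficulty
is that the response of a nonlinear deterministic system is unknown, and might
vanish. Our contribution is to eliminate it, with the optimal constant. We do so
exactly for a homogeneous friction, and on average over the Reynolds number for a
viscous fluid. To our knowledge, the resulting bounds (\ref{Hom}), (\ref{NSmain})
and (\ref{NSgauss}) are new.

In section \ref{general}, we write the Cram\'er--Rao inequality in a form that
requires no knowledge of the dynamics, and we compute the information carried by
two families of forces. Section \ref{friction} applies it to homogeneous friction
and exhibits protocols that reach the bound. Section \ref{NS} is devoted to the
Navier--Stokes equations. The scope and the limits of the results are discussed in
section \ref{conclu}.

\section{The characteristic energy and the information carried by the force}
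\label{general}

\subsection{Stationarity in a driven dissipative system}
\label{stat}

We consider a system of energy $E$, with $dE/dt=I-D$, driven from time $0$. We set
\begin{equation}
W=\int_0^\tau I\,dt,\qquad Q=\int_0^\tau D\,dt,\qquad
E_c(\tau)=\frac{\sigma(X)^2}{2\langle X\rangle},
\label{Ec}
\end{equation}
where $X$ stands for either $W$ or $Q$. Since $W-Q=E(\tau)-E(0)$, the triangle
inequality gives $|\sigma(W)-\sigma(Q)|\leq\sigma(E(\tau)-E(0))$. If
$\langle E^2\rangle$ remains bounded, both choices of $X$ thus have the same
long-time limit, which is the content of (\ref{AN}). We call such limits the
stationary values. The lower bounds below are proved for $W$ and $Q$ separately, so
they do not rely on this equality.

\subsection{An inequality between the first two moments}
\label{ineq}

Let the statistics of the force depend on a driving level $\lambda>0$, and write
$\partial=\lambda\,d/d\lambda$. At fixed $\tau$ we make two assumptions.

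(i) $X$ is a function of the force, the same for all $\lambda$. It may also depend
on auxiliary variables, such as an initial state or an internal noise, that are
independent of the force and whose law does not depend on $\lambda$. The mean
$\langle X\rangle_\lambda$ is positive, and $\langle X^2\rangle_\lambda$ is locally
bounded in $\lambda$.

(ii) The force has a probability density $\psi_\lambda^2$ with respect to a fixed
measure, and $\psi_\lambda$ is a locally absolutely continuous curve in $L^2$. Its
Fisher information $J=4\|\partial\psi_\lambda\|^2$ is locally bounded.

Suppose first that $X$ is bounded. Then $\langle X\rangle=(\psi,X\psi)$, and the
normalization imposes $(\partial\psi,\psi)=0$. Therefore
$\partial\langle X\rangle=2(\partial\psi,(X-\langle X\rangle)\psi)$, and the
Cauchy--Schwarz inequality yields
\begin{equation}
\left|\langle X\rangle_{\lambda_2}-\langle X\rangle_{\lambda_1}\right|
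\leq\int_{\lambda_1}^{\lambda_2}\sigma(X)\sqrt J\,\frac{d\lambda}{\lambda}.
\label{CR}
\end{equation}
Clipping $X$ to $[-k,k]$ does not increase its variance. Letting $k\to\infty$
therefore extends (\ref{CR}) to any $X$ satisfying (i). It follows that
$\langle X\rangle$ is locally Lipschitz, with
$|\partial\langle X\rangle|\leq\sigma(X)\sqrt J$ almost everywhere. Dividing by
$\langle X\rangle$ and integrating, we get
\begin{equation}
\int_{\lambda_1}^{\lambda_2}R(\tau,\lambda)\,\frac{d\lambda}{\lambda}\geq
\left|\ln\frac{\langle X\rangle_{\lambda_2}}{\langle X\rangle_{\lambda_1}}\right|,
\qquad R^2=\frac{2J\,E_c}{\langle X\rangle}.
\label{chord}
\end{equation}
This is the integrated form of the classical inequality \cite{HV,DS}. It holds for
every $\tau$, and it involves the dynamics only through two values of the mean.

To pass to the stationary values, we will sometimes use a third assumption.

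(S) As $\tau\to\infty$, $\langle X\rangle/\tau$ tends to a limit
$\varepsilon(\lambda)>0$ and $R$ converges, while remaining uniformly bounded on
each compact interval of $\lambda$.

No uniformity as $\lambda\to\infty$ is required. Under (S), dominated convergence
shows that (\ref{chord}) holds for the stationary values, with $\varepsilon$ in
place of $\langle X\rangle$. In particular $R\geq|\partial\ln\varepsilon|$ for
almost every $\lambda$.

\subsection{Application to two families of random forces}
\label{forces}

\subsubsection{Segmented forces}

We fix an exponent $p\geq0$. The force is a succession of independent and
identically distributed segments. Each segment has a random shape $\phi(\theta)$,
defined for $0\leq\theta<T$, and a random logarithmic scale $y$. The length $T>0$
is part of the shape. A segment starting at time $t_1$ applies the force
\begin{equation}
F(t)=e^{py}\,\phi\big(e^{(p-1)y}(t-t_1)\big)
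\quad\text{during a time}\quad s=Te^{-(p-1)y}.
\label{segment}
\end{equation}
The shapes are arbitrary. They may be steps, smooth pulses or pieces of a noise.
We assume that $\mu=\langle s\rangle$ is finite and that, given the shape, $y$ has
a density $\rho(y|\phi)$ with an absolutely continuous square root. We also assume
that the information per segment is finite:
\begin{equation}
j=\langle\ell^2\rangle<\infty,\qquad \ell=-\frac{d\ln\rho}{dy}.
\end{equation}
The mean of $\ell$ is then zero. This defines the level $\lambda=1$. At level
$\lambda$ we add $\ln\lambda$ to every $y$, which amounts to replacing $F$ by
\begin{equation}
F^\lambda(t)=\lambda^pF(\lambda^{p-1}t).
\label{rescale}
\end{equation}

Let $N$ be the index of the segment in progress at time $\tau$. By causality, $X$
does not depend on later segments. We use the following standard facts \cite{Gut}.
The stopping time $N$ has finite moments of all orders. It satisfies
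$\langle N\rangle\geq\tau/\langle s\rangle$ and
$\langle N\rangle/\tau\to1/\langle s\rangle$. If $Z_n$ is a given integrable
function of the $n$th segment, Wald's identities read
\begin{equation}
\Big\langle\sum_{n\leq N}Z_n\Big\rangle=\langle N\rangle\langle Z\rangle,\qquad
\Big\langle\Big[\sum_{n\leq N}(Z_n-\langle Z\rangle)\Big]^2\Big\rangle
=\langle N\rangle\,\sigma(Z)^2,
\label{Wald}
\end{equation}
the second one for $\sigma(Z)<\infty$.

To check (ii), we take as sample space the disjoint union over $n$ of the sequences
of $n$ segments for which $N=n$. These sets do not depend on $\lambda$. On the
$n$th set,
\[
\psi_\lambda=\prod_{i\leq n}\rho(y_i-\ln\lambda\,|\,\phi_i)^{1/2},\qquad
\partial\psi_\lambda=\tfrac12\,\psi_\lambda
\sum_{i\leq n}\ell(y_i-\ln\lambda\,|\,\phi_i).
\]
The derivative holds in $L^2$ on each set, because $\sqrt\rho$ has a square
integrable derivative. Summing over $n$ with (\ref{Wald}) gives
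$J=j\langle N\rangle$, as in sequential estimation \cite{Wolfowitz,HS}. This is
locally bounded, so $\psi_\lambda$ is the integral of its derivative on the whole
space, and (ii) holds. Hence
\begin{equation}
R^2=\frac{2j\,E_c}{w},\qquad w=\frac{\langle X\rangle}{\langle N\rangle},
\label{Rseg}
\end{equation}
where $w$ is the mean energy injected, or dissipated, per segment.

\subsubsection{Gaussian forces}

We also consider a force with $n_f$ independent components. Each is a centered
stationary Gaussian process of period $\tau$, with covariance
\[
\frac1\tau\sum_{k\in\mathbb Z}S_\lambda(\omega_k)\,e^{i\omega_k(t-t')},
\qquad\omega_k=\frac{2\pi k}{\tau}.
\]
This is the usual synthesis of a noise of even spectrum $S_\lambda$ for a run of
length $\tau$. Its real Fourier coefficients are independent. A Gaussian variable
of variance $v$ carries the information $(\partial\ln v)^2/2$, so that
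\begin{equation}
J=\frac{n_f}{2}\sum_k\big[\partial\ln S_\lambda(\omega_k)\big]^2 .
\label{Jgauss}
\end{equation}
Assume that $S_\lambda$ is positive and smooth in $\lambda$, and that this sum is
locally bounded. Inequality (\ref{CR}) holds for bounded functions of finitely many
coefficients. Any bounded $X$ is an almost sure limit of such functions, namely its
conditional expectations at $\lambda=1$. By Kakutani's criterion \cite{Kakutani},
the laws at different $\lambda$ are equivalent, since
$\sum_k\ln^2[S_\lambda(\omega_k)/S_1(\omega_k)]<\infty$. The convergence therefore
holds at every $\lambda$, and (\ref{CR}) and (\ref{chord}) follow.

\subsection{Remark on the large deviations}
\label{LD}

For a segmented force, the rescaling also controls rare events. Let $h(r)$, assumed
finite, be the relative entropy of one segment at level $r\lambda$ with respect to
level $\lambda$. It does not depend on $\lambda$. By (\ref{Wald}), the relative
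entropy of the first $N$ segments is $h(r)\langle N\rangle_{r\lambda}$. Relative
entropy decreases when one records only whether an event $A$ occurs. Therefore
\[
h(r)\langle N\rangle_{r\lambda}\geq-P_{r\lambda}(A)\ln P_\lambda(A)-\ln2 .
\]
Suppose that $X/\tau\to\varepsilon(r\lambda)$ in probability at level $r\lambda$.
Then, for any $\delta>0$ and as $\tau\to\infty$,
\begin{equation}
P_\lambda\big(|X/\tau-\varepsilon(r\lambda)|<\delta\big)\geq
\exp\big\{-[r^{p-1}h(r)+o(1)]\,\langle N\rangle_\lambda\big\}.
\label{LDbound}
\end{equation}
This is the standard change of measure of large deviation theory. The cost per
segment depends on the protocol alone.

\section{Application to systems with a homogeneous friction}
\label{friction}

We call a system homogeneous of degree $p$ if, starting from rest, the change
(\ref{rescale}) turns $X(\tau)$ into $\lambda^2X(\lambda^{p-1}\tau)$. The simplest
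example is
\begin{equation}
m\frac{dV}{dt}=F(t)-\gamma|V|^{p-1}V,
\label{particle}
\end{equation}
for which $V(t)$ becomes $\lambda V(\lambda^{p-1}t)$. The same holds for any
assembly of masses coupled by frictions of degree $p$ in the velocities. The value
$p=0$ corresponds to dry friction, and $p=1$ includes all linear systems. For $p=2$
the lengths are unchanged, so the dynamics may depend on the positions. This case
includes inelastic hard particles without gravity and with a constant restitution
coefficient, as long as their motion is well defined. It also includes an
incompressible fluid with only a Smagorinsky viscosity.

Let such a system be driven by a segmented force with the same exponent $p$. We
assume that $\langle X^2\rangle$ is locally bounded in $\tau$, and that
$\langle X\rangle/\tau\to\varepsilon>0$ at level $1$. Homogeneity gives
\[
\langle X(\tau)\rangle_\lambda=\lambda^2\langle X(\lambda^{p-1}\tau)\rangle_1,
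\qquad R(\tau,\lambda)=R(\lambda^{p-1}\tau,1).
\]
We apply (\ref{chord}) between $\lambda_1=1$ and $\lambda_2=2$. As $\tau\to\infty$,
its right-hand side tends to $(p+1)\ln2$. Its left-hand side is at most $\ln 2$
times the supremum of $R(\tau',1)$ over $\tau'\geq\tau/2$. Hence
$\limsup_{\tau\to\infty}R(\tau,1)\geq p+1$. Since $w\to\varepsilon\mu$, we obtain
\begin{equation}
E_c\;\geq\;\frac{(p+1)^2}{2j}\,w,\qquad w=\varepsilon\mu .
\label{Hom}
\end{equation}
If $E_c(\tau)$ has no limit, this holds for its upper limit. Assumption (S) is not
needed. We refer to (\ref{Hom}) as the \emph{scaling bound}.

The masses, the friction coefficients and the number of degrees of freedom enter
only through the mean power. This limits the interpretation of $E_c$ as an
intensive quantity \cite{AN}. If one protocol with fixed $j$ drives the whole
system, and if the mean power is extensive, then $E_c$ is at least extensive,
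however fine the dissipative structures may be.

\subsection{Case 1: A force switched at Poisson times}
\label{Poisson}

Let the force be constant between the events of a Poisson process of rate $\eta$.
At each event it is redrawn as a vector $\xi$ of $n_f$ independent standard
Gaussian variables, in suitable units. This force has the same one-time law and the
same exponential covariance as an Ornstein--Uhlenbeck process.

For $p>0$ we take $e^{py}=|\xi|$, the shape being $\xi/|\xi|$ and
$T=se^{(p-1)y}$. Given the shape, the density of $y$ is proportional to
\[
\exp\big[(pn_f-p+1)\,y-\tfrac12e^{2py}-\eta Te^{-(p-1)y}\big].
\]
It follows that $\ell=p(|\xi|^2-n_f)+(p-1)(1-\eta s)$. For $p=0$ we take $y=\ln s$,
and the same expression holds. Thus $j=2n_fp^2+(p-1)^2$, and the scaling bound
becomes
\begin{equation}
E_c\geq\frac{(p+1)^2}{2\,[2n_fp^2+(p-1)^2]}\;\frac{\langle I\rangle}{\eta}.
\label{KA}
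\end{equation}
For any system with dry friction only, it reads $E_c\geq\langle I\rangle/(2\eta)$.
In this last case, the law of $\xi$ plays no role.

\subsection{Case 2: Pulses that reach the bound}
\label{pulses}

We need a classical result of renewal theory, whose short proof we recall. Suppose
that a nondecreasing quantity $X$ grows by $q_n$ during the $n$th segment, where
$q_n$ depends only on this segment. Suppose also that $q$ and $s$ have finite
second moments, and set $\varepsilon=\langle q\rangle/\mu$. Then
\[
X-\varepsilon\tau=\sum_{n\leq N}(q_n-\varepsilon s_n)+\Delta,\qquad
|\Delta|\leq Y_N,\quad Y_n=q_n+\varepsilon s_n .
\]
For any $K$, (\ref{Wald}) gives
$\langle Y_N^2\rangle\leq K^2+\langle N\rangle\langle Y^2\mathbf 1_{Y>K}\rangle$.
Hence $\langle\Delta^2\rangle=o(\tau)$. The second identity (\ref{Wald}) then
yields
\begin{equation}
\lim_{\tau\to\infty}R^2=
\frac{j\,\langle(q-\varepsilon s)^2\rangle}{\langle q\rangle^2}.
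\label{reward}
\end{equation}

Now let $v(\theta)$ be smooth, positive on $(0,1)$ and zero at both ends. We drive
the particle (\ref{particle}) with the fixed shape $\phi=mv'+\gamma v^p$, $T=1$. In
each segment its velocity is $e^yv(e^{(p-1)y}(t-t_1))$. It returns to rest and
dissipates $q=q_0e^{2y}$, with $q_0=\gamma\int_0^1v^{p+1}d\theta$.

For $p\geq1$, we choose the density $\rho$ for which
\[
\ell=e^{2y}-e^{-(p-1)y}=q/q_0-s .
\]
It is normalizable. The condition $\langle\ell\rangle=0$ gives
$\langle q\rangle=q_0\mu$, so that $\varepsilon=q_0$ and $q-\varepsilon s=q_0\ell$.
An integration by parts gives $j=\langle d\ell/dy\rangle=(p+1)\mu$. By
(\ref{reward}), $R^2\to j^2/\mu^2=(p+1)^2$, and (\ref{Hom}) is an equality.

For $0\leq p<1$, we take $y$ Gaussian with mean zero and variance $\delta^2$. Then
$j=\delta^{-2}$, while
$\langle(q-\varepsilon s)^2\rangle\sim q_0^2(p+1)^2\delta^2$ and
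$\langle q\rangle\to q_0$ as $\delta\to0$. The limit (\ref{reward}) tends to
$(p+1)^2$.

The constant of the scaling bound is therefore optimal for every $p\geq0$. In the
next section we consider a viscous fluid, which is not homogeneous.

\section{Application to the Navier--Stokes equations}
\label{NS}

\subsection{The flow and its mean dissipation}
\label{flow}

We consider an incompressible fluid in a three-dimensional periodic box. Units are
chosen so that the side is $2\pi$ and the viscosity is $1$:
\begin{equation}
\frac{\partial u}{\partial t}+u\cdot\nabla u+\nabla P=\nabla^2u+f,\qquad
\nabla\cdot u=0,\qquad u(0)=0 .
\label{NSE}
\end{equation}
The force is divergence free, has zero spatial mean and is square integrable. The
scalar product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ are volume averages. We
have $I=(f,u)$ and $D=\|\nabla u\|^2$.

We work with Leray solutions \cite{Leray}. These are weak solutions that satisfy
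the energy inequality $\frac12\|u(\tau)\|^2+Q\leq W$. They need not be unique, so
we fix a measurable rule that assigns one of them to each force \cite{BT}. For a
segmented force, the rule must not depend on future segments, which is achieved by
solving segment after segment. The results hold for every such rule, with the same
constants.

Two estimates are needed. First, the Poincar\'e inequality gives
$\int_0^\tau\|u\|^2dt\leq Q\leq W$. Hence
$W\leq(\int_0^\tau\|f\|^2dt)^{1/2}W^{1/2}$, that is,
\begin{equation}
0\leq Q\leq W\leq\int_0^\tau\|f\|^2dt .
\label{upper}
\end{equation}

Second, a strong force cannot be applied without moving the fluid. We adapt here
the test-function argument of Doering and Foias \cite{DF}. Fix a smooth
divergence-free field $g(\theta,x)$ supported in $0<\theta<T_0$, and two constants
$c_0,\kappa_0>0$. For $\kappa\geq\kappa_0$, let $G=g(\kappa(t-t_1),x)$. There is
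then a constant $c>0$, independent of $\kappa$, $t_1$ and $f$, such that
\begin{equation}
\Big|\int(f,G)\,dt\Big|\geq c_0\kappa
\quad\Longrightarrow\quad
\int_{t_1}^{t_1+T_0/\kappa}D\,dt\geq c\,\kappa .
\label{lower}
\end{equation}
Indeed, the weak form of (\ref{NSE}) reads
\[
\int(f,G)\,dt=-\int\Big[\Big(u,\frac{\partial G}{\partial t}\Big)
+(u\otimes u,\nabla G)+(u,\nabla^2G)\Big]dt .
\]
Write $\int\|u\|^2dt=\kappa A$, where the integral is taken over
$[t_1,t_1+T_0/\kappa]$. Then $\int\|u\|\,dt\leq\sqrt{T_0A}$, and the hypothesis
implies
\[
c_0\kappa\leq C_g\big[(\kappa+1)\sqrt A+\kappa A\big],
\]
where $C_g$ depends only on $g$ and $T_0$. Dividing by $\kappa\geq\kappa_0$ shows
that $A$ is bounded below by a positive constant. The Poincar\'e inequality
completes the proof of (\ref{lower}).

\subsection{Case 1: A segmented force}
\label{NSseg}

We take a segmented force with $p=2$, so that the force at level $\lambda$ is
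$\lambda^2f(\lambda t)$. Writing $u=\lambda\tilde u(\lambda t)$ shows that this is
the same problem as the fixed force $f$ with viscosity $1/\lambda$. The ratio
$E_c/w$ is unchanged by this substitution. Thus $\lambda$ is the Reynolds number
built on the forcing.

We assume that the shapes are not almost surely zero, and that
$Z=e^{3y}\int_0^T\|\phi\|^2d\theta$ has a finite second moment. This variable is
the integral of $\|f\|^2$ over one segment. The force of section \ref{Poisson},
acting on $n_f$ Fourier modes, satisfies these conditions with $j=8n_f+1$.

By (\ref{upper}), $X\leq\sum_{n\leq N}Z_n$. With (\ref{Wald}), this shows that
$\langle X^2\rangle_\lambda$ is locally bounded, and that
$\langle X\rangle_1\leq\langle Z\rangle\langle N\rangle_1$.

For the lower bound, consider a countable family of test fields, each the product
of a Fourier mode and a smooth function of compact support in $\theta$. It can be
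chosen so that any nonzero shape has a nonzero scalar product with a member
supported in $(0,T)$. There are therefore a field $g$ supported in $(0,T_0)$, and
constants $c_0,\kappa_0>0$, such that the event
\[
T\geq T_0,\qquad\Big|\int(\phi,g)\,d\theta\Big|\geq c_0,\qquad
e^y\geq\kappa_0\lambda
\]
has a probability $\pi_0>0$ at level $\lambda$. This probability does not depend on
$\lambda$. In such a segment we take $\kappa=e^y$, which gives
$\int(f,G)\,dt=\kappa\int(\phi,g)\,d\theta$. By (\ref{lower}), the segment
dissipates at least $c\kappa_0\lambda$ when $\lambda\geq1$.

The mean number of such segments among the first $N$ is
$\pi_0\langle N\rangle\geq\pi_0\lambda\tau/\mu$. All but the last are completed
before $\tau$. Hence
$\langle Q\rangle_\lambda\geq c\kappa_0\lambda\,(\pi_0\lambda\tau/\mu-1)$. With
$\tau_0=2\mu/\pi_0$, we conclude that there are constants $c_1,c_2>0$ such that
\begin{equation}
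\langle X\rangle_\lambda\geq c_1\lambda^2\tau,\qquad
\langle X\rangle_1\leq c_2\tau
\qquad(\lambda\geq1,\ \tau\geq\tau_0).
\label{means}
\end{equation}
We insert these bounds in (\ref{chord}) and use (\ref{Rseg}). \emph{For $X=W$ and
for $X=Q$, for every $\tau\geq\tau_0$ and every $\Lambda\geq1$,}
\begin{equation}
\int_1^\Lambda\sqrt{\frac{2j\,E_c(\tau,\lambda)}{w(\tau,\lambda)}}\;
\frac{d\lambda}{\lambda}\;\geq\;2\ln\Lambda-C,
\label{NSmain}
\end{equation}
\emph{where $C=\ln(c_2/c_1)$ depends only on the protocol.}

No assumption on the flow has been made. Since $C$ does not depend on $\tau$, the
same inequality holds for the stationary values under (S). In both cases it implies
\begin{equation}
\limsup_{\lambda\to\infty}\frac{E_c}{w}\geq\frac2j .
\label{limsup}
\end{equation}

This decides between the two estimates recalled in the introduction. In the
Kolmogorov picture, $\varepsilon\propto U^3$ and $U\propto\lambda$, so that
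$w=\varepsilon\mu/\lambda\propto U^2$. The estimate $E_c\propto U^2Re^{-11/4}$
would make the integrand of (\ref{NSmain}) decay as $\lambda^{-11/8}$, and the
integral would converge. This is impossible, and so is any slower decay of $E_c/w$
to zero. The estimate $E_c\propto U^2$ is compatible with the bound.

More can be said if one accepts the dissipation anomaly, in the form
$c_-\lambda^3\leq\varepsilon(\lambda)\leq c_+\lambda^3$ at large $\lambda$. Under
(S), (\ref{chord}) then gives $3\ln\Lambda$ in place of $2\ln\Lambda$ in
(\ref{NSmain}), and $9/(2j)$ in place of $2/j$ in (\ref{limsup}). These are the
values of the scaling bound for $p=2$. Moreover, fix $r$ such that $c_-r^3>2c_+$.
Under the assumptions of section \ref{LD}, Eq.~(\ref{LDbound}) gives
\begin{equation}
P_\lambda\big(D_\tau>2\varepsilon(\lambda)\big)\geq
\exp\big\{-[r\,h(r)+o(1)]\,\langle N\rangle_\lambda\big\}
\end{equation}
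at \emph{every} large Reynolds number, with a cost per segment that does not depend
on it.

\subsection{Optimality of the constant}
\label{shear}

The coefficient $2$ in (\ref{NSmain}) cannot be increased. To see this, take the
shear mode $e=(\sqrt2\sin x_2,0,0)$ and the shape $\phi=v'(\theta)\,e$, with $T=1$.
Here $v$ is smooth and supported in $(0,1)$, with $\int v=0$ and $\int v^2=1$. The
force is then $V'(t)\,e$, where $V=e^yv(e^y(t-t_1))$ in each segment.

The field $u=a(t)\,e$ with $a'+a=V'$ is a smooth solution. By weak--strong
uniqueness \cite{Serrin}, it is the only Leray solution. Write $a=V-z$, so that
$z'+z=V$ and $z(0)=0$. The primitive of $V$ vanishes at the end of each segment and
is bounded by $\int|v|\leq1$. An integration by parts then gives $|z|\leq2$. Using
$Vz=z^2+zz'$, we find
\[
Q=\int_0^\tau a^2dt=\int_0^\tau V^2dt-\int_0^\tau z^2dt-z(\tau)^2 .
\]
Thus $Q$ differs from $\int_0^\tau V^2dt$ by at most $4\tau+4$, whatever $\lambda$.

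At level $\lambda$, the integral $\int_0^\tau V^2dt$ has the law of
$\lambda\int_0^{\lambda\tau}V^2dt$ at level $1$. At fixed $\tau$, its mean and its
standard deviation grow as $\lambda^2$ and $\lambda^{3/2}$, so the bounded
difference is negligible. The limit of $R$ as $\lambda\to\infty$ is therefore given
by (\ref{reward}), with $q=e^y$ and $s=e^{-y}$.

We choose $\rho\propto\exp(-2\cosh y)$. Then $\ell=q-s$, $\langle q\rangle=\mu$ and
$j=\langle d\ell/dy\rangle=2\mu$. Hence $R\to2$, and for $X=Q$ the left-hand side
of (\ref{NSmain}) is $(2+o(1))\ln\Lambda$.

\subsection{Case 2: A Gaussian force}
\label{NSg}

We now stir $n_f$ orthonormal divergence-free Fourier modes $e_i$ with the Gaussian
force of section \ref{forces}. Its spectrum is
\begin{equation}
S_\lambda(\omega)=\lambda^3e^{-\omega^2/\lambda^2}+\frac{S_0}{1+\omega^2}.
\label{spectrum}
\end{equation}
The first term is the spectrum of $\lambda^2f(\lambda t)$ for a smooth noise $f$.
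The second is a fixed noise floor, with $S_0>0$ arbitrarily small. It carries a
fraction of order $\lambda^{-4}$ of the variance of the force, but it is needed to
make $J$ finite. We take $\tau\geq1$ and $\lambda\geq1$. The constants below do not
depend on $\tau$ or $\lambda$.

With $x=\omega/\lambda$, one has
\[
0\leq\partial\ln S_\lambda\leq
(3+2x^2)\min\big\{1,\ \lambda^5(1+x^2)e^{-x^2}/S_0\big\}.
\]
At most $1+\lambda\tau\sqrt{10\ln\lambda}$ frequencies satisfy
$x^2\leq10\ln\lambda$, and each contributes at most $(3+20\ln\lambda)^2$ to the sum
in (\ref{Jgauss}). For the others, $\lambda^5e^{-x^2}\leq e^{-x^2/2}$, and their
total contribution is at most a constant times $\lambda\tau$. Hence
\begin{equation}
J\leq C_1\,\lambda\tau\,(1+\ln\lambda)^{5/2}.
\label{Jlog}
\end{equation}

By (\ref{upper}), $\langle X^2\rangle_\lambda$ is locally bounded and
$\langle X\rangle_1\leq n_f\sum_kS_1(\omega_k)\leq c_2\tau$. For the lower bound we
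use (\ref{lower}) with $\kappa=\lambda$ and $g=\chi(\theta)e_1$. Here $\chi\geq0$
is smooth, supported in $(0,1)$ and of unit integral. The variable
$\int(f,G)\,dt$ is a centered Gaussian of variance
\[
\frac{1}{\tau\lambda^2}\sum_kS_\lambda(\omega_k)\,
|\widehat\chi(\omega_k/\lambda)|^2 .
\]
At least $\lambda\tau/(2\pi)$ frequencies satisfy $|\omega_k|\leq\lambda$. For
these, $S_\lambda\geq\lambda^3\exp(-1)$ and $|\widehat\chi|\geq\cos(1/2)$. The
variance is thus at least a constant times $\lambda^2$. For a suitable $c_0$, the
hypothesis of (\ref{lower}) holds with probability at least $1/2$. The interval
$[0,\tau]$ contains at least $\lambda\tau/2$ disjoint windows of length
$1/\lambda$. Therefore $\langle Q\rangle_\lambda\geq c_1\lambda^2\tau$, and
(\ref{means}) holds again.

Let $w=\langle X\rangle/(\lambda\tau)$ now denote the energy transferred per
correlation time of the force. Equations (\ref{chord}) and (\ref{Jlog}) give, for
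every $\tau\geq1$ and $\Lambda\geq1$,
\begin{equation}
\int_1^\Lambda(1+\ln\lambda)^{5/4}\sqrt{\frac{E_c}{w}}\;\frac{d\lambda}{\lambda}
\;\geq\;\frac{2\ln\Lambda-\ln(c_2/c_1)}{\sqrt{2C_1}} .
\label{NSgauss}
\end{equation}
Under (S), this also holds for the stationary values. It follows that
$\limsup_{\lambda\to\infty}(\ln\lambda)^{5/2}E_c/w>0$. No power-law decay of
$E_c/w$ with the Reynolds number is possible.

\section{Conclusions}
\label{conclu}

The moments convergence formula states that injection and dissipation share the
same characteristic energy. We have shown that this common value has a floor, set
by the mean power and by the statistics of the force. The reason is that a
dissipation that was too steady would reveal the driving level more precisely than
a complete record of the force does. Adding internal degrees of freedom cannot
circumvent this limit.

For a homogeneous friction, the floor is the scaling bound (\ref{Hom}), with an
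optimal constant. It contains no response coefficient, and it can be tested from the
first two moments of the injected power and the known protocol. For the
Navier--Stokes equations, the same floor holds on logarithmic average over the
Reynolds number, with $p+1$ replaced by the optimal value $2$. It excludes the
estimate $E_c\propto U^2Re^{-11/4}$ for the forces considered here. It puts no
condition on the intermittency exponents.

These results have three limits. First, (\ref{NSmain}) and (\ref{NSgauss}) are
averages, and do not prevent $E_c$ from being small at particular Reynolds numbers.
Second, they are unconditional for windows of any sufficient length, but their
stationary form uses assumption (S), which we have not proved for the
Navier--Stokes equations. Third, the force must carry a finite information on its
own scale. This excludes a pure white noise, a pure Ornstein--Uhlenbeck force and a
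steady force. Some restriction is unavoidable, since a steady solution under a
steady force has $E_c=0$. Whether the spontaneous chaos of a steadily driven
turbulent flow produces a similar floor remains an open question.

\end{document}
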